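\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\oX}{\overline{X}}
\newcommand{\om}{\omega}
\newcommand{\mult}{\operatorname{mult}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{\bf Sextics with triple points\\ and the index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Endra\ss, Persson and Stevens divided the sextic surfaces in $\PP^3$ with
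only ordinary triple points into 18 classes. We give a short proof of their
theorem. One application of the Hodge index theorem replaces the case by case
study of exceptional curves, and three surfaces, all checked by hand, show
that every class occurs.
\end{abstract}

\section*{Introduction}
A surface in $\PP^3$ which acquires ordinary triple points may move to a
different place in the classification of surfaces. For sextics the
possibilities were determined by Endra\ss, Persson and Stevens
\cite[thm.~4.18]{eps}. There are at most ten triple points, the resolution is
of general type, properly elliptic, $K3$ or rational, and its invariants
separate 18 classes.

Their proof examines the exceptional curves of the first kind degree by degree,
and follows the ways in which they can lie on a quadric. The classes are then
constructed one after another. The example with ten triple points comes from a
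long elimination and a {\it Macaulay\/} computation in characteristic $31$.
Stevens \cite{stevens} later found all families with ten triple points, again
by computer algebra, and one of his surfaces was used by Cynk \cite{cynk} to
obtain a Calabi--Yau threefold. We know of no other proof of the
classification.

It turns out that the exceptional curves can be counted without being found.
The polar surfaces cut out a nef divisor on the resolution. Apply the index
theorem to this divisor and the canonical class of the minimal model. If there
are $\nu\leq9$ triple points, and $k$ curves must be blown down to reach the
minimal model, the result is
\[
   3\nu-24\;\leq\;k\;\leq\;\frac{3\nu}{25-2\nu}\;.
\]
These inequalities allow precisely the values of $k$ which occur. They also
lead quickly to the irregularity.

For the existence we start at the top. Let $\om$ be a primitive cube root of
unity. For general $t$ the sextic
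\[
 \prod_{\varepsilon^3=1}
 \Bigl((\varepsilon y-z)(\varepsilon^2x+\varepsilon y+w)+t(w-\om z)^2\Bigr)
 =(y^2-xw)^3
\]
has ten ordinary triple points and is otherwise smooth. By smoothing some of
them we obtain 16 of the 18 classes. The last two need one example each.

Several ingredients are taken from \cite{eps}: the use of polars, the bound on
$\nu$ when $p_g=0$, the device of adding the cube of a quadric, and the shape of
the two last examples. A product of three quadric cones minus a cube is the
equation found there for one family with nine triple points, and Stevens
\cite{stevens} discovered that such a surface can have a tenth. So we do not
claim new surfaces. Our contribution is the inequality above, the way it is
used, and a symmetric equation for which everything can be verified directly.
What we use from these papers is proved again. Both papers also give normal
forms and numbers of moduli for individual families. These are not part of the
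theorem on the 18 classes, and we do not treat them.

The first section computes the invariants. The second shows that there are at
most 18 classes, and the third contains the examples. The theorem, with its
table, is in the final section (theorem \ref{thm:main}).

\section{Invariants}\label{sec:inv}
We work over $\CC$. A triple point of a surface is {\em ordinary\/} if its
tangent cone is the cone over a smooth plane cubic. Such a singularity is
isolated and is resolved by one blow-up.

Let $X=\{f=0\}$ be a sextic whose singular locus $\sS=\{P_1,\dots,P_\nu\}$
consists of ordinary triple points. Let $Y$ be the blow-up of $\PP^3$ in $\sS$,
with exceptional divisor $\cE$ and plane class $H$. The strict transform
$\tX\sim6H-3\cE$ is smooth. On it $\cE$ cuts out $E=\sum E_i$, where the $E_i$
are disjoint smooth plane cubics, and
\[
   H^2=6,\qquad H\cdot E_i=0,\qquad E_i^2=-3 .
\]
Since $K_Y\sim-4H+2\cE$, the canonical class of $\tX$ is $K\sim2H-E$.

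We have $H^i(Y,K_Y)=0$ for $i\leq2$. So the adjunction sequence identifies
$H^i(\tX,K)$ with $H^i(Y,2H-\cE)=H^i(\PP^3,\cI_\sS(2))$ for $i=0,1$. Thus $p_g$
is the number of independent quadrics through $\sS$, and $q$ measures the
failure of $\sS$ to impose independent conditions on quadrics. Together with
Noether's formula and the Hodge decomposition this gives
\begin{equation}\label{eq:inv}
\begin{aligned}
 c_1^2&=24-3\nu, & p_g&=10-\nu+q, & \chi&=11-\nu,\\
 c_2&=108-9\nu, & b_2&=106-9\nu+4q, & h^{1,1}&=86-7\nu+2q .
\end{aligned}
\end{equation}

For an irreducible curve $C\subset\PP^3$ put $m(C)=\sum_{P\in\sS}\mult_PC$. If
$C$ lies on $X$, its strict transform satisfies $E\cdot\tC=m(C)$, so
\begin{equation}\label{eq:KC}
   K\cdot\tC=2\deg C-m(C).
\end{equation}

Besides the index theorem and the theorems of Bezout and Bertini we need the
following standard facts \cite[ch.~V--VII]{bpv}. A surface with Kodaira
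dimension $\kappa=-\infty$ and $q=0$ is rational. A minimal surface with
$\kappa\geq0$ has nef canonical class, whose square is positive exactly when
$\kappa=2$. Moreover, for a minimal surface:
\begin{itemize}
\item[(0)] If $\kappa=0$, then $K\equiv0$ and $\chi\leq2$. For $\chi=2$ the
 surface is $K3$. For $\chi=1$ it is an Enriques surface, and $K$ has order
 exactly two in the Picard group.
\item[(1)] If $\kappa=1$ and $\chi>0$, there is an elliptic fibration over a
 curve of genus $q$. By the canonical bundle formula $K\equiv aF$, where $F$ is
 a fibre and $a\geq\chi+2q-2$.
\item[(2)] If $\kappa=2$, Noether's inequality $K^2\geq2p_g-4\geq2\chi-6$ holds.
\end{itemize}
Here $\equiv$ denotes numerical equivalence.

\section{Bounds}
\subsection{Polars}
The first lemma is essentially in \cite[lemma~3.1 and sect.~4.1]{eps}. We state
it for sextics which may have other singularities, as we shall also use it to
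prove that there are none.

\begin{lemma}\label{lem:polar}
Let $\sS$ be a finite set of ordinary triple points on an arbitrary sextic
$X=\{f=0\}$.
\begin{itemize}
\item[\rm 1)] Every irreducible curve $C\subset\PP^3$ satisfies
 $2m(C)\leq5\deg C$. If equality holds, $C$ contains no singular point of $X$
 outside $\sS$.
\item[\rm 2)] A plane through five points of $\sS$ cuts out $3C$ on $X$, where
 $C$ is a smooth conic. The plane contains no further singular point of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
For 1) we may assume that $C$ meets $\sS$. Then $C$ is not contained in the
singular locus, so some partial derivative of $f$ does not vanish on $C$. This
quintic is singular at each point of $\sS$ and passes through all other singular
points of $X$. Both claims follow from Bezout's theorem.

By 1) no three points of $\sS$ are collinear, so five coplanar ones lie on a
smooth conic $C$. Their plane is not a component of $X$, because the tangent
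cones are irreducible. As $15>12$, $10>8$ and $5>4$, Bezout's theorem splits $C$
off the plane section three times. Now apply the case of equality in 1), with
$\sS$ replaced by the five points.
\end{proof}

We return to the sextics of section \ref{sec:inv}. The polars cut out the class
\[
   L=5H-2E\sim H+2K .
\]
It is nef, by part 1) of the lemma and because $L\cdot E_i=6$. We have
\[
   L^2=150-12\nu,\qquad L\cdot K=60-6\nu .
\]

\subsection{The number of exceptional curves}
Suppose that $\kappa(\tX)\geq0$. Let $\sigma\colon\tX\to\oX$ be the map to the
minimal model, composed of $k$ blow-ups, and write
\[
   K=M+R,\qquad M=\sigma^*K_{\oX}.
\]
Then $M$ is nef and $M^2=24-3\nu+k$. The divisor $R$ is effective, and its
components are the $k$ curves contracted by $\sigma$. They are smooth rational
curves of negative self-intersection. In particular none of them is an $E_i$, so
they are strict transforms of curves on $X$.

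\begin{proposition}\label{prop:index}
If $\kappa(\tX)\geq0$, then $\nu\leq10$ and
\[
   3\nu-24\leq k\leq\frac{3\nu}{25-2\nu}\;.
\]
\end{proposition}

\begin{proof}
The lower bound says that $M^2\geq0$. As $L$ and $M$ are nef and $R$ is
effective,
\begin{equation}\label{eq:LM}
   0\leq L\cdot M\leq L\cdot K=60-6\nu .
\end{equation}
Hence $\nu\leq10$ and $L^2>0$. The index theorem $L^2M^2\leq(L\cdot M)^2$ gives
\[
   (150-12\nu)(24-3\nu+k)\leq(60-6\nu)^2 ,
\]
which simplifies to $(150-12\nu)k\leq18\nu$.
\end{proof}

For $\nu\leq9$ we have $p_g>0$, so the proposition applies. It leaves the
following values.
\begin{equation}\label{eq:k}
\begin{array}{c|c|c|c|c}
 \nu & 0,\dots,4 & 5,\,6,\,7 & 8 & 9\\\hline
 k   & 0         & 0,\,1     & 0,\,1,\,2 & 3
\end{array}
\end{equation}

\begin{proposition}\label{prop:ten}
If $\nu\geq10$, then $\nu=10$ and $\tX$ is rational.
\end{proposition}

\begin{proof}
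Suppose that $\kappa\geq0$. Then $\nu=10$, and \eqref{eq:LM} gives
$L\cdot M=L\cdot R=0$. By the index theorem $M\equiv0$. Since $\chi=1$, the
minimal model is an Enriques surface.

Let $\tC$ be a component of $R$. From $L\cdot\tC=0$ we get
$\deg C=-2K\cdot\tC$. By adjunction $K\cdot\tC\geq-1$, so $K\cdot\tC=-1$. Thus
$C$ is a conic, and by \eqref{eq:KC} it passes through five triple points. By
lemma \ref{lem:polar} its plane cuts out $3C$. Therefore $3\tC$ lies in the
subgroup of $\operatorname{Pic}\tX$ generated by $H$ and the $E_i$, and so does
$3M=3K-3R$. The intersection form on this subgroup is nondegenerate, so
$M\equiv0$ forces $3M\sim0$. This is absurd, as $K_{\oX}$ has order two.

Hence $\kappa=-\infty$. Then $p_g=0$, and \eqref{eq:inv} gives $q=\nu-10$ and
$h^{1,1}=66-5\nu$. The classes $H,E_1,\dots,E_\nu$ are independent, so
$\nu+1\leq66-5\nu$. Thus $\nu=10$ and $q=0$, and $\tX$ is rational.
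\end{proof}

\begin{remark}
In the arXiv version of \cite[prop.~4.15]{eps} the Enriques case is dismissed by
counting the multiplicities of the bicanonical curve in two ways. That curve is
$2R$, and with this factor two both counts give $60$. So some further argument
is needed, such as the one above. That six such conics cannot occur is also a
by-product of the computations in \cite{stevens}.
\end{remark}

\subsection{The irregularity}
\begin{proposition}\label{prop:types}
Let $\nu\leq9$.
\begin{itemize}
\item[\rm 1)] If $\nu\leq7$, or $\nu=8$ and $k>0$, then $\oX$ is of general type
 and $q=0$.
\item[\rm 2)] If $\nu=8$ and $k=0$, then $\oX$ is properly elliptic and $q\leq1$.
\item[\rm 3)] If $\nu=9$, then $q=0$. The surface $\oX$ is $K3$ if $L\cdot M=0$,
 and properly elliptic otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
In case 1) we have $M^2>0$, so $\oX$ is of general type. Suppose that $q>0$. We
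use a well-known argument (cf.\ \cite{bombieri}). The surface $\oX$ has connected
unramified covers of every degree $n$, and they are minimal of general type. So
$nM^2\geq2n\chi-6$ for all $n$, whence $M^2\geq2\chi$. This reads $k\geq\nu-2$,
and by \eqref{eq:k} it implies $\nu\leq2$. But at most two points impose
independent conditions on quadrics, so $q=0$ after all.

In the other cases $M^2=0$ and $\chi=11-\nu\geq2$. If $L\cdot M=0$, then
$M\equiv0$, and by (0) we have $\nu=9$ and $\oX$ is $K3$. Otherwise $\kappa=1$.
Let $F\subset\tX$ be a general fibre of the elliptic fibration. As $K\cdot F=0$,
its image $C\subset X$ has $m(C)=2\deg C$ and $L\cdot F=\deg C$. A curve of
geometric genus one and degree at most three is a smooth plane cubic. If $C$
were such a curve, it would contain six coplanar triple points, contrary to
lemma \ref{lem:polar}. So $L\cdot F\geq4$, and (1) and \eqref{eq:LM} give
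\[
   4\,(9-\nu+2q)\leq L\cdot M\leq60-6\nu .
\]
Therefore $4q\leq12-\nu$. This means $q\leq1$ for $\nu=8$ and $q=0$ for $\nu=9$.
\end{proof}

\section{Examples}\label{sec:ex}
We shall check the tangent cones with the following observation.

\begin{lemma}\label{lem:cubic}
The plane cubic $l_0l_1l_2=(a_0l_0+a_1l_1+a_2l_2)^3$, with $l_0,l_1,l_2$
independent linear forms, is smooth if $27a_0a_1a_2\neq0,1$.
\end{lemma}

\begin{proof}
Put $u_j=a_jl_j$, $u=u_0+u_1+u_2$ and $a=a_0a_1a_2$. The equation becomes
$u_0u_1u_2=au^3$, and at a singular point $u_0u_1=u_0u_2=u_1u_2=3au^2$. If $u=0$,
all $u_j$ vanish. If not, they are equal and $27a=1$.
\end{proof}

\subsection{Ten triple points}\label{sec:ten}
Let $\om$ be a primitive cube root of unity. Put $h=w-z$ and $\ell=w-\om z$, and
consider the quadrics
\[
  r_0=xy-zw+t\ell^2,\qquad r_1=yh,\qquad r_2=y^2-xz,\qquad g=y^2-xw .
\]
Note that $r_2-g=xh$. For $j$ modulo $3$ let
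\[
  g_j=r_0+\om^jr_1+\om^{2j}r_2=(\om^jy-z)(\om^{2j}x+\om^jy+w)+t\ell^2 .
\]
The sextic of the introduction is given by
\[
  f=g_0g_1g_2-g^3=r_0^3+r_1^3+r_2^3-3r_0r_1r_2-g^3 .
\]
It is invariant under $\tau\colon(x,y,z,w)\mapsto(\om^2x,\om y,z,w)$, because
$g_j\circ\tau=g_{j+1}$ and $g\circ\tau=\om^2g$. For general $t$ we have ten
distinct points
\begin{align*}
 A&=(0:1:0:0), \qquad B=(1:0:0:0),\\
 U_1,U_2&=(0:0:1:u), \quad\text{where } u=t(u-\om)^2,\\
 W_0,W_1,W_2&=(s^2:s:1:1), \quad\text{where } s^3=1-t(1-\om)^2,\\
 V_0&=(\om^2:1:1:\om), \qquad V_j=\tau^{-j}V_0\quad(j=1,2).
\end{align*}
The plane $h=0$ contains $A$, $B$ and the $W_j$. The plane $\ell=0$ contains $A$,
$B$ and the $V_j$. All of $r_0$, $r_1$, $r_2$, $g$ vanish at $B$, the $U_i$ and
the $W_j$.

\begin{proposition}\label{prop:example}
For general $t$ these ten points are ordinary triple points of $\{f=0\}$, and
there are no other singularities.
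\end{proposition}

\begin{proof}
We compute the tangent cones first. The symbol $O(n)$ stands for terms of order
at least $n$ at the point considered.

\medskip\noindent{\bf The point $B$:}
in the chart $x=1$ the linear parts of $r_0,r_1,r_2,g$ are $y,0,-z,-w$. The
tangent cone is $y^3-z^3+w^3$.

\medskip\noindent{\bf The point $A$:}
in the chart $y=1$ we have $r_2^3-g^3=3xh+O(4)$ and
$r_0r_1r_2=xh-(zw-t\ell^2)h+O(4)$. The quadratic terms of $f$ cancel. As
$h^3+3zwh=w^3-z^3$, we are left with
\[
   f=x^3+w^3-z^3-3th\ell^2+O(4).
\]
This cubic is smooth for $t=0$, hence for general $t$.

\medskip\noindent{\bf The points $U_i$ and $W_j$:}
we use the chart $z=1$. At $U_i$ the differential $dr_0$ is a nonzero multiple of
$dw$, since $u$ is a simple root, while
\[
   dr_1=(u-1)\,dy,\qquad dr_2=-dx,\qquad dg=u\,dr_2 .
\]
At $W_j$ we have $dr_0=s\,dx+s^2dy$ modulo $dw$, while
\[
   dr_1=s\,dw,\qquad dr_2=-dx+2s\,dy,\qquad dg=dr_2-s\,dr_1 .
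\]
In both cases the $dr_i$ are independent, hence so are the $dg_i$, and
$dg=\alpha\,dr_1+\beta\,dr_2$. Writing this as $\sum a_i\,dg_i$ we find
$3a_i=\om^{-i}\alpha+\om^i\beta$, so $27a_0a_1a_2=\alpha^3+\beta^3$. This number
is $u^3$ at $U_i$ and $1-s^3$ at $W_j$. For general $t$ it differs from $0$ and
$1$, and lemma \ref{lem:cubic} applies.

\medskip\noindent{\bf The points $V_j$:}
by symmetry it suffices to treat $V_0$. In the chart $y=1$ the functions
$e=1-z$, $b=x+1+w$ and $c=\om x+\om^2+w$ are affine coordinates centred at $V_0$.
We have
\begin{align*}
 g_0&=eb+t\ell^2, & g_1&=3\om(\om-1)+O(1),\\
 g_2&=(\om^2-1)c+O(2), & g&=b+\om c+O(2),
\end{align*}
so the tangent cone is
\[
   9\om\,c\,(eb+t\ell^2)-(b+\om c)^3 .
\]
For $t=0$ this cubic is irreducible, and singular only at $b=c=0$. At that point
$\ell=\om e\neq0$, so the cubic $c\ell^2$ is smooth there. The pencil therefore
has finitely many base points, and at each of them some member is smooth. By
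Bertini's theorem the general member is smooth.

\medskip\noindent{\bf No other singularities:}
by lemma \ref{lem:polar} there are none in the planes $h=0$ and $\ell=0$. On the
line $x=y=0$ we have $f=r_0^3$, which vanishes only at $U_1$ and $U_2$. It remains
to consider the open set
\[
   \Omega=\{(x,y,z,w,t)\in\CC^5 : th\ell\neq0,\ (x,y)\neq(0,0)\}.
\]
By generic smoothness, applied to the projection to the $t$-axis, it is enough to
show that the hypersurface $f=0$ in $\Omega$ is smooth.

The map $(r_0,r_1,r_2,g)\colon\Omega\to\CC^4$ is a submersion. Indeed, only $r_0$
involves $t$, and $\partial r_0/\partial t=\ell^2\neq0$. The other three components
can be replaced by $yh$, $xh$ and $y^2-xw$. Their Jacobian matrix with respect to
$x,y,w,h$ has the minors $xh^2$ and $h(2y^2-xw)$, which have no common zero in
$\Omega$.

So $(g_0,g_1,g_2,g)$ is a submersion too, and $f=g_0g_1g_2-g^3$ can be singular
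only where $g$ and two of the $g_j$ vanish. By symmetry let $g=g_0=g_2=0$. Then
$r_2=xh$, and
\[
   0=g_0-g_2=(1-\om)(r_2-\om^2r_1)=(1-\om)\,h\,(x-\om^2y).
\]
Hence $x=\om^2y\neq0$, and $g=0$ gives $w=\om y$. Now $x+y+w=0$, so
$g_0=t\ell^2\neq0$, a contradiction.
\end{proof}

We fix a general $t$ and call the set of ten points $\sT$. The next lemma
describes the intersection of our sextic with the quadric $g=0$.

\begin{lemma}\label{lem:quartics}
The curves $C_j=\{g=g_j=0\}$ are three distinct irreducible quartics. The curve
$C_j$ has a double point at $V_j$, passes simply through $V_{j+1}$, $B$,
$U_1$, $U_2$, $W_0$, $W_1$, $W_2$, and misses $A$ and $V_{j+2}$.
\end{lemma}

\begin{proof}
By symmetry we take $j=0$. The cone $g=0$ consists of the points $(v^2:v:z:1)$
and the line $y=w=0$, which does not lie on $g_0=0$. With $p=v^2+v+1$ we have
$g_0=(v-z)p+t(1-\om z)^2$ on the first part. This is quadratic in $z$, with
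constant leading coefficient. Its discriminant $p\,(p+4t\om(1-\om v))$ has a
simple zero at $v=\om$, so is not a square. Hence $C_0$ is reduced and
irreducible, of arithmetic genus one. It is singular at the vertex $V_0$ of $g_0$,
so it has a double point there and is smooth elsewhere. Finally $g(A)\neq0$, and
the computation at $V_0$ gives $g_0(V_1)=g_2(V_0)=0$ and $g_0(V_2)=g_1(V_0)\neq0$.
\end{proof}

\subsection{Removing triple points}\label{sec:remove}
\begin{lemma}\label{lem:remove}
Every subset $\sS\subset\sT$ is the singular locus of a sextic with only ordinary
triple points, and this sextic has $q=0$.
\end{lemma}

\begin{proof}
By proposition \ref{prop:ten} the surface $f=0$ has $q=0$. So $\sT$, and with it
$\sS$, imposes independent conditions on quadrics. We may assume $\sS\neq\sT$.
Choose a quadric $g'$ whose zeros in $\sT$ are exactly the points of $\sS$. For
general $\lambda$ the sextic $f+\lambda g'^3$ is smooth off $g'=0$, by Bertini's
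theorem. Along $g'=0$ it has the same singular points as $f$. They are still
ordinary triple points, since smoothness of the tangent cone is an open condition.
\end{proof}

The class of the new surface can be read off from $\sS$.

\begin{lemma}\label{lem:read}
Let $X$ be a sextic as in section \ref{sec:inv}, with $\nu\leq9$. An irreducible
curve $C\subset\PP^3$ with $m(C)>2\deg C$ lies on $X$ and on every quadric through
$\sS$, and $\tC$ is a component of $R$. If there is no such curve, then $k=0$. The
image of any component of $R$ lies on every quadric through $\sS$.
\end{lemma}

\begin{proof}
Such a curve lies on $X$ and on the quadrics by Bezout's theorem. By \eqref{eq:KC}
we have $K\cdot\tC<0$, and $M$ is nef, so $\tC$ is a component of $R$. If $k>0$
there is a $(-1)$-curve, and its image has $m(C)=2\deg C+1$. The last statement
holds because $R$ is contained in every canonical divisor.
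\end{proof}

We now make five kinds of choice for $\sS$, using the bounds \eqref{eq:k}.

\medskip\noindent{\bf $\nu\leq8$, $k=0$:}
take any subset of $\sT\setminus\{A,B\}$. The quadric $g=0$ passes through $\sS$,
and $f$ has triple points there. So by Bezout's theorem a curve with
$m(C)>2\deg C$ lies on $f=g=0$ and is one of the $C_j$. But $m(C_j)\leq8$, as $B$
has been left out.

\medskip\noindent{\bf $\nu=5,6,7$, $k=1$:}
take the five points in the plane $h=0$ and at most two others. The conic through
the five points gives $k\geq1$.

\medskip\noindent{\bf $\nu=8$, $k=2$:}
take $\sT\setminus\{U_1,U_2\}$. There is such a conic in each of the planes $h=0$
and $\ell=0$.

\medskip\noindent{\bf $\nu=8$, $k=1$:}
take $\sT\setminus\{A,V_2\}$. Then $m(C_0)=9$, so $\tC_0$ is a component of $R$. It
is the only one, because the quadrics $g$ and $g_0$ both pass through $\sS$.

\medskip\noindent{\bf $\nu=9$, $K3$:}
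take $\sT\setminus\{A\}$. Each $C_j$ has $m(C_j)=9$, so $\tC_j$ is a component of
$R$ with $L\cdot\tC_j=2$. Thus $L\cdot R\geq6=L\cdot K$. Hence $L\cdot M=0$, and
$\oX$ is $K3$ by proposition \ref{prop:types}.

\subsection{Two elliptic surfaces}\label{sec:ell}
\noindent{\bf $\nu=8$, $q=1$:}
as in \cite[sect.~4.3]{eps} we use a net of quadrics. For a general ternary cubic
$\varphi$ consider
\[
   \varphi(x^2-w^2,\,y^2-w^2,\,z^2-w^2)=0 .
\]
The three quadrics meet transversally in the eight points $(\pm1:\pm1:\pm1:1)$.
These are triple points with tangent cone $\varphi$, and by Bertini's theorem the
sextic is smooth elsewhere. We have $p_g\geq3$, so $q\geq1$. By proposition
\ref{prop:types} the surface is properly elliptic, with $k=0$ and $q=1$.

\medskip\noindent{\bf $\nu=9$, properly elliptic:}
we write down a surface of the type called $(2,2,2)$ in \cite{eps}. With new
notation, let
\begin{gather*}
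  h_1=w-y+z,\qquad h_2=w-z+x,\qquad h_3=w-x+y,\\
  h_4=x+y+z+3w,\qquad g=w(w-x-y-z)-2(xy+yz+zx),
\end{gather*}
and take a general sextic of the form
\begin{equation}\label{eq:net}
   xyz\,h_1h_2h_3+\lambda\,g^3+\mu\,xyz\,h_4\,g=0 .
\end{equation}
The configuration is invariant under cyclic permutation of $x,y,z$. The six planes
$x,y,z,h_1,h_2,h_3$ meet in fifteen lines, forming five orbits. On each line $g$ has
two simple zeros:
\[
\begin{array}{l|l|l}
 \text{line} & \text{restriction of }g & \text{zeros}\\\hline
 y=z=0     & w(w-x)    & (1:0:0:0),\ (1:0:0:1)\\
 x=h_1=0   & 2z(z-2y)  & (0:1:0:1),\ (0:1:2:-1)\\
 y=h_1=0   & z(2z-x)   & (1:0:0:0),\ (2:0:1:-1)\\
 z=h_1=0   & -3xy      & (1:0:0:0),\ (0:1:0:1)\\
 h_2=h_3=0 & 3z(3w-2z) & (1:2:0:-1),\ (1:-1:3:2)
\end{array}
\]
These zeros make up the orbit of $N=(1:-1:3:2)$ and the set $\sS$ of nine points in
the orbits of
\[
   (1:0:0:0),\qquad(1:0:0:1),\qquad(1:2:0:-1).
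\]
Each of these three points lies on exactly three of the six planes, namely on
$y,z,h_1$, on $y,z,h_3$ and on $z,h_2,h_3$ respectively. The third point also lies on
$h_4$. So all three terms of \eqref{eq:net} have multiplicity at least three along
$\sS$. At a point of $\sS$ the three planes are independent, and $dg$ is nonzero on
each of their lines of intersection. By lemma \ref{lem:cubic} the tangent cones are
smooth for $\mu=0$ and general $\lambda$, hence for general $(\lambda,\mu)$.

Any further singular point lies on the base curve
$D=\{g=xyz\,h_1h_2h_3=0\}$, which is reduced by the table. As $D$ is the complete
intersection of the sextic with $g=0$, the sextic is smooth wherever $D$ is. This
leaves finitely many points, and it suffices to find for each of them a member of
the linear system which is smooth there. At a point lying on just one of the six
planes we take $xyz\,h_1h_2h_3$. On the orbit of $N$ we take $xyz\,h_4\,g$. So the
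singular locus is $\sS$.

Each of the planes $x=0$, $y=0$, $z=0$ contains five points of $\sS$. Since $k=3$,
the three conics through them give all components of $R$, by lemma \ref{lem:read}.
Each has degree zero with respect to $L$. Hence $L\cdot M=L\cdot K=6$, and $\oX$ is
properly elliptic by proposition \ref{prop:types}.

\section{Summary}
\begin{theorem}[Endra\ss, Persson, Stevens]\label{thm:main}
Let $X\subset\PP^3$ be a sextic whose singularities are $\nu$ ordinary triple
points. Then the invariants of its minimal resolution $\tX$ are those of one of the
18 rows below, and every row occurs. Here $k$ is the number of curves blown down in
passing to the minimal model $\oX$.
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|l|}\hline
\nu&c_1^2&c_2&\chi&p_g&q&b_2&h^{1,1}&k&\kappa&\oX\\\hline\hline
0 &24&108&11&10&0&106&86&0&2&\text{general type}\\
1 &21& 99&10& 9&0& 97&79&0&2&\text{general type}\\
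2 &18& 90& 9& 8&0& 88&72&0&2&\text{general type}\\
3 &15& 81& 8& 7&0& 79&65&0&2&\text{general type}\\
4 &12& 72& 7& 6&0& 70&58&0&2&\text{general type}\\\hline
5 & 9& 63& 6& 5&0& 61&51&0&2&\text{general type}\\
5 & 9& 63& 6& 5&0& 61&51&1&2&\text{general type}\\\hline
6 & 6& 54& 5& 4&0& 52&44&0&2&\text{general type}\\
6 & 6& 54& 5& 4&0& 52&44&1&2&\text{general type}\\\hline
7 & 3& 45& 4& 3&0& 43&37&0&2&\text{general type}\\
7 & 3& 45& 4& 3&0& 43&37&1&2&\text{general type}\\\hline
8 & 0& 36& 3& 2&0& 34&30&1&2&\text{general type}\\
8 & 0& 36& 3& 2&0& 34&30&2&2&\text{general type}\\
8 & 0& 36& 3& 2&0& 34&30&0&1&\text{elliptic}\\
8 & 0& 36& 3& 3&1& 38&32&0&1&\text{elliptic}\\\hline
9 &-3& 27& 2& 1&0& 25&23&3&1&\text{elliptic}\\
9 &-3& 27& 2& 1&0& 25&23&3&0&K3\\\hline
10&-6& 18& 1& 0&0& 16&16& &-\infty&\text{rational}\\\hline
\end{array}
\]
\end{theorem}

\begin{proof}
The list \eqref{eq:k} and propositions \ref{prop:ten} and \ref{prop:types} leave
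only these combinations of $\nu$, $k$, $q$ and $\kappa$. The other columns follow
from \eqref{eq:inv}. The last row is realised in section \ref{sec:ten}, fifteen more
in section \ref{sec:remove}, and the remaining two in section \ref{sec:ell}.
\end{proof}

\begin{corollary}
The largest number of singular points on a sextic surface with only ordinary triple
points is ten.
\end{corollary}

\begin{remark}
In the row with $q=1$ the arXiv version of \cite{eps} prints $b_2=36$. The formulas
of that paper, like \eqref{eq:inv}, give $38$.
\end{remark}

\begin{thebibliography}{9}
\bibitem{bpv} {\it W.~Barth, C.~Peters and A.~Van de Ven}, Compact complex surfaces,
 Springer, Berlin (1984).
\bibitem{bombieri} {\it E.~Bombieri}, Canonical models of surfaces of general type,
 Publ.\ Math.\ IH\'ES {\bf 42} (1973), 171--219.
\bibitem{cynk} {\it S.~Cynk}, Hodge numbers of hypersurfaces in $\PP^4$ with ordinary
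 triple points, arXiv:1704.04557 (2017).
\bibitem{eps} {\it S.~Endra\ss, U.~Persson and J.~Stevens}, Surfaces with triple points,
 arXiv:math/0010163 (2000). Statements are numbered as in this version.
\bibitem{stevens} {\it J.~Stevens}, Sextic surfaces with ten triple points,
 arXiv:math/0304060 (2003).
\end{thebibliography}

\end{document}
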